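\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

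\begin{document}

\title[Darmon points and pairs of quadratic forms]{Rationality of Darmon points over genus fields by counting pairs of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Martin and Hu extended the Bertolini--Darmon rationality theorem for
Darmon points to ramified quadratic ring class characters of a real quadratic
field. Their proof rests on an explicit Waldspurger formula for ramified
characters. We give a proof without that formula. The period relation that is
needed comes from a term by term comparison of two Petersson products of
Zagier's cusp forms, and the comparison is an elementary count of pairs of
binary quadratic forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Dar}, Darmon used $p$-adic integration to attach local points on an
elliptic curve to the ideal classes of a real quadratic order. He conjectured
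that these \emph{Stark--Heegner points}, or \emph{Darmon points}, behave like
Heegner points: they should be defined over ring class fields and should detect
the non-vanishing of first derivatives of $L$-functions.

The setting is as follows. Let $E/\Q$ be an elliptic curve of conductor $N=Mp$,
where $p\nmid M$ is an odd prime. Let $f$ be its newform, and $w_M$, $w_N$ the
eigenvalues of the Atkin--Lehner involutions on $f$. Let $F$ be a real quadratic
field of discriminant $D$ in which $p$ is inert and every prime factor of $M$
splits. For $c$ prime to $DN$, write $H_c^+$ for the strict ring class field of
conductor $c$ and $G_c^+=\Gal(H_c^+/F)$. This group permutes the Darmon points
of conductor $c$. Given one of them, $P_c$, and a character
$\chi:G_c^+\to\{\pm1\}$, put
\[P_\chi=\sum_{\sigma\in G_c^+}\chi(\sigma)P_c^\sigma\in E(F_p)\otimes\Q.\]
The representation of $\Gal(\bar\Q/\Q)$ induced from $\chi$ is a sum of two
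Dirichlet characters $\chi_1,\chi_2$ of order at most $2$, and
$\chi_1(-M)=\chi_2(-M)$.

The rationality of $P_\chi$ was first proved for $c=1$, by Bertolini and Darmon
\cite{BD09}. Mok \cite{Mok} removed their hypothesis that $E$ has a second prime
of multiplicative reduction, and Longo, Martin and Hu \cite{LMH} treated
ramified characters. The purpose of this paper is to give a simpler proof of the
theorem of \cite{LMH}.

\begin{theorem}\label{main}
Let $c$ be odd and prime to $DN$, and let $\chi:G_c^+\to\{\pm1\}$ be primitive,
with $\chi_1(-M)=-w_M$. There are $\mathbf P_\chi\in E(H_c^+)^\chi$ and
$n\in\Q^\times$ with
\[\log_E(P_\chi)=n\cdot\log_E(\mathbf P_\chi),\]
and $\mathbf P_\chi$ has infinite order exactly when $L'(E/F,\chi,1)\ne0$.
\end{theorem}

We keep the outline of \cite{BD09}, as \cite{LMH} does. The number
$\log_E(P_\chi)$ is the derivative of a sum of cycle integrals along the Hida
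family of $f$. If the square of that sum is a product of two twisted central
values, a theorem on the Mazur--Kitagawa $p$-adic $L$-function
\cite{BD07,Mok} supplies the global point. So the problem is to evaluate the
square. For $c=1$ this is done with Popa's formula \cite{Popa}. For $c>1$ it is
the main work of \cite{LMH}, which starts from the formula of Martin and
Whitehouse \cite{MW} and converts an adelic period of Gross--Prasad test vectors
into cycle integrals. (Another general formula of this type is in \cite{CST}.)

We use none of these formulas. Write $Dc^2=\Delta_1\Delta_2$, where $\Delta_i$
is the discriminant of $\chi_i$. For a newform $g$ of level $M$, let
$\Theta_{ij}(g)$ be the sum of its cycle integrals of discriminant
$\Delta_i\Delta_j$, weighted by a genus character. For $i=j$ the geodesics join
cusps, and $\Theta_{ii}(g)$ is the Mellin transform that computes the central
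value of $L(g,\chi_i,\cdot)$. The required formula is therefore
\[\Theta_{12}(g)^2=\Theta_{11}(g)\,\Theta_{22}(g).\]
On average over $g$, each side is a sum over pairs of binary quadratic forms,
and we show that the two sums agree term by term. At infinity and at all primes
that split in $F$, which include those dividing $M$, the pairs on one side are
rescalings of those on the other, so nothing has to be computed. The other
primes need one short count, Lemma \ref{match}. Two auxiliary primes in the
level remove all degenerate pairs. No test vector, Haar measure or Petersson
norm has to be determined.

The comparison of a non-split torus with a split one is the idea of Jacquet's
relative trace formula \cite{Jac}, on which \cite{MW} also builds. Our point is
that for genus characters it can be carried out by hand, from first principles.
The cusp forms we use are Zagier's \cite{Zag}, twisted as in \cite{Koh,GKZ}, and
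related counts of pairs of forms occur in \cite[Ch.~I]{GKZ}. Under restrictions
on the level or the discriminants, the displayed identity also follows from the
theory of half-integral weight or Jacobi forms \cite{Koh,GKZ,Dom}; the former was
applied to Darmon points in \cite{DT}.

\begin{remark}
Theorem \ref{main} is \cite[Theorem 5.2]{LMH}, with the same hypotheses. The
condition $\chi_1(-M)=-w_M$ is omitted from the statement in the introduction of
\cite{LMH}, but it is assumed in the theorem proved there, as it is for $c=1$ in
\cite{BD09,Mok}; compare the formulation in \cite[\S1]{DR}. For the opposite
sign the factor in Theorem \ref{deriv} vanishes. Neither the proof in \cite{LMH}
nor ours then gives the rationality of $P_\chi$, and we do not claim it.
\end{remark}

\begin{remark}
Besides standard facts on quadratic forms and newforms, we quote Theorems
\ref{family} and \ref{BDM}, which \cite{LMH} also quotes, and the non-vanishing
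theorem of \cite{FH}, which already enters the proof of Theorem \ref{BDM}. None
of these statements involves a ring class character, and we do not simplify
their proofs. No result of \cite{LMH} is used.
\end{remark}

\section{Darmon points}

This section fixes notation and recalls what we need from \cite{BD09}.

\subsection{Quadratic forms and genus characters}
Write $[A,B,C]$ for $Ax^2+Bxy+Cy^2$. The group $G=\PGL_2$ acts on forms by
$(Q|\gamma)(v)=Q(\gamma v)/\det\gamma$. This identifies $G$ with the special
orthogonal group of the discriminant, whose bilinear form is
\[Q\cdot Q'=BB'-2AC'-2A'C.\]
If $Q$ has discriminant $\delta>0$, its zeros in $\PP^1$ are
$\tau_Q=(-B+\sqrt\delta:2A)=(-2C:B+\sqrt\delta)$ and $\tau'_Q=\tau_{-Q}$, and
$\tau_{Q|\gamma}=\gamma^{-1}\tau_Q$. If $Q$ is integral and $\delta$ is not a
square, $\gamma_Q$ is the generator of the stabilizer of $Q$ in
$\SL_2(\Z)/\{\pm1\}$ with attracting fixed point $\tau_Q$.

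For $L$ prime to $\delta$ and $\rho^2\equiv\delta\pmod{4L}$, let
$\cF_\delta(L,\rho)$ be the set of primitive integral forms of discriminant
$\delta$ with $L\mid A$ and $B\equiv\rho\pmod{2L}$. The next lemma is a variant
of \cite[\S I.1]{GKZ}.

\begin{lemma}\label{classes}
Let $L=L_1L_2$ with $(L_1,L_2)=1$. Every $\SL_2(\Z)$-class of primitive forms of
discriminant $\delta$ contains forms with $L_1\mid A$, $L_2\mid C$ and
$B\equiv\rho\pmod{2L}$. They make up one orbit of the group
$\{\smallmat abcd\in\SL_2(\Z):L_1\mid c,\ L_2\mid b\}$, and this group contains
their stabilizers.
\end{lemma}

\begin{proof}
For $\ell\mid L$ choose $\sqrt\delta\equiv\rho\pmod{2L\Z_\ell}$. Any form in the
class is $\SL_2(\Z_\ell)$-equivalent to $[0,\sqrt\delta,0]$, whose transform by
$\smallmat abcd$ is $\sqrt\delta\,[ac,1+2bc,bd]$. This satisfies the congruences
at $\ell$ if and only if $c\in L_1\Z_\ell$ and $b\in L_2\Z_\ell$. Now use the
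density of $\SL_2(\Z)$ in $\prod_{\ell\mid L}\SL_2(\Z_\ell)$.
\end{proof}

\begin{definition}
An \emph{admissible pair} consists of distinct fundamental discriminants
$\Delta_1,\Delta_2$ (we allow $1$), of the same sign $w_\infty$, prime to $N$ and
not both even, such that all primes dividing $M$ split in
$\Q(\sqrt{\Delta_1\Delta_2})$. We write $\Delta=\Delta_1\Delta_2$,
$m_i=|\Delta_i|$, and $\chi_i$ for the Dirichlet character of $\Delta_i$. We fix
$\rho$ with $\rho^2\equiv\Delta\pmod{4M}$ and put $\cF=\cF_\Delta(M,\rho)$.
\end{definition}

Let $Q$ be a form over $\Q_\ell$ of discriminant $\Delta_i\Delta_j$. If $Q$ is
integral and primitive, let $\chi_{i,\ell}(Q)$ be the Hilbert symbol
$(\Delta_i,a)_\ell$, where $a$ is any unit represented by $Q$ over $\Z_\ell$;
this is independent of $a$, and is $1$ if $\ell\nmid\Delta_i$. Otherwise put
$\chi_{i,\ell}(Q)=0$. Then
\begin{equation}\label{genus}
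\chi_{i,\ell}(uQ|\gamma)=(\Delta_i,u\det\gamma)_\ell\,\chi_{i,\ell}(Q)
\qquad(u\in\Z_\ell^\times,\ \gamma\in\GL_2(\Z_\ell)).
\end{equation}
For rational $Q$ put $\chi_i(Q)=\prod_\ell\chi_{i,\ell}(Q)$. On primitive
integral forms this is the classical genus character \cite[\S I.2]{GKZ}, and
$\chi_1(Q)=\chi_2(Q)$ in discriminant $\Delta$.

A character $\chi$ as in Theorem \ref{main} gives an admissible pair with
$\Delta=Dc^2$. Indeed, a prime dividing $d=\gcd(\Delta_1,\Delta_2)$ ramifies in
$F(\sqrt{\Delta_1})/F$, so it divides $c$. Hence $d$ is odd, $d\mid c$ and
$\Delta=Dd^2$. By genus theory \cite[Ch.~14]{Cohn}, $\sqrt{\Delta_1}\in H_d^+$,
so $d=c$ by primitivity. Since $\chi(\mathfrak a)=\chi_1(\mathrm N\mathfrak a)$,
the identification of $G_c^+$ with the form class group takes $\chi$ to the
genus character.

\subsection{Modular symbols and Darmon points}
For a newform $g$ of weight $k$, cusps $r,r'$ and a homogeneous polynomial
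$P\in\Q[x,y]$ of degree $k-2$, consider $2\pi i\int_r^{r'}g(z)P(z,1)\,dz$. Take
its real part if $w_\infty=1$, and $i$ times its imaginary part if
$w_\infty=-1$. Division by a period $\Omega_g$ of sign $w_\infty$ gives an
algebraic number $I_g\{r\to r'\}(P)$. We scale $\Omega_f$ so that $I_f$ is
$\Z$-valued, and we fix an embedding $\bar\Q\hookrightarrow\bar\Q_p$.

Let $\Gamma\subset\SL_2(\Z[1/p])$ consist of the matrices that are upper
triangular modulo $M$. Let $\log_q$ be the logarithm vanishing at the Tate period
of $E$; it induces $\log_E$ through Tate's uniformization. By
\cite[Propositions 1.3 and 1.5]{BD09} there is a unique $\Gamma$-equivariant
system of $\Z$-valued measures $\mu_f\{r\to r'\}$ of total mass $0$ on
$\PP^1(\Q_p)$ with $\mu_f\{r\to r'\}(\Z_p)=I_f\{r\to r'\}$, and a unique
$\Gamma$-invariant function $J(\tau;r,r')$ of $\tau\in F_p\setminus\Q_p$ and two
cusps, additive in the path $r\to r'$, with
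\[J(\tau_2;r,r')-J(\tau_1;r,r')
=\int_{\PP^1(\Q_p)}\log_q\Bigl(\frac{t-\tau_2}{t-\tau_1}\Bigr)\,d\mu_f\{r\to r'\}(t).\]
For $\Delta=Dc^2$, the Darmon point attached to $Q\in\cF$ has logarithm
$J(\tau_Q;r,\gamma_Qr)$, which is independent of $r$. As in \cite{BD09,LMH},
$P_\chi$ is formed with the modular symbol whose sign $w_\infty$ is that of
$\chi$. By Lemma \ref{classes}, up to a sign depending on the choice of $P_c$,
\[\log_E(P_\chi)=\sum_{Q\in\cF/\Gamma_0(M)}\chi_1(Q)\,J(\tau_Q;r,\gamma_Qr).\]

\subsection{Conjugation}
The following symmetry goes back to \cite[Proposition 5.10]{Dar}.

\begin{lemma}\label{conj}
$\sum_{Q\in\cF/\Gamma_0(M)}\chi_1(Q)\,J(\tau'_Q;r,\gamma_Qr)
=-w_M\chi_1(-M)\log_E(P_\chi)$.
\end{lemma}

\begin{proof}
The matrix $W=\smallmat0{-1}M0$ normalizes $\Gamma$. The coset $\Gamma_0(M)W$
contains an Atkin--Lehner matrix $W_M$ of level $N$, which preserves
$\Z_p\subset\PP^1(\Q_p)$. So $J(W\tau;Wr,Wr')=w_MJ(\tau;r,r')$ by the two
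uniqueness statements. The map $Q\mapsto Q^\dagger=-Q|W=[-MC,B,-A/M]$ permutes
$\cF/\Gamma_0(M)$, and multiplies $\chi_1(Q)$ by $\chi_1(-M)$ by \eqref{genus}.
Finally, $\tau_{Q^\dagger}=W^{-1}\tau'_Q$ and
$\gamma_{Q^\dagger}=W^{-1}\gamma_Q^{-1}W$.
\end{proof}

\subsection{Families of measures}
Let $k>2$ be an integer close to $2$ in weight space. The weight $k$ member of
the Hida family through $f$ is the $p$-stabilization of a newform $f_k^\sharp$ on
$\Gamma_0(M)$, and its $U_p$-eigenvalue $a_p(k)$ is a unit. Let $(\Z_p^2)'$ be
the set of primitive vectors.

\begin{theorem}[{\cite[\S2, especially Proposition 2.4 and Theorem 2.5]{BD09}}]\label{family}
There are scalars $\lambda(k)$ and, for each pair of cusps, a finite sum
$\mu_k\{r\to r'\}=\sum_j\lambda_j(k)\nu_j$, with $\nu_j$ bounded measures on
$(\Z_p^2)'$ and $\lambda_j$ analytic near $2$, such that:
\begin{enumerate}
\item the image of $\mu_2\{r\to r'\}$ on $\PP^1(\Q_p)$ is $\mu_f\{r\to r'\}$;
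\item for $k>2$ as above and $P$ homogeneous of degree $k-2$,
\[\int P\,d\mu_k\{r\to r'\}=\lambda(k)\bigl(1-a_p(k)^{-2}p^{k-2}\bigr)\,I_{f_k^\sharp}\{r\to r'\}(P);\]
\item if $\tau\in F_p$ is integral with reduction outside $\FF_p$, then
\[J(\tau;r,r')=\frac{d}{dk}\Big|_{k=2}\int\exp\bigl((k-2)\log_q(x-\tau y)\bigr)\,d\mu_k\{r\to r'\}.\]
\end{enumerate}
\end{theorem}

The derivative in (3) is written $\int\log(x-\tau y)\,d\mu$ in \cite{BD09}.

\section{Complex $L$-functions and cycle integrals}

In this section $(\Delta_1,\Delta_2)$ is any admissible pair, and $k=2s$ with
$s\ge3$ odd.

\subsection{Pairs of quadratic forms}\label{sec:pairs}
The resultant of two forms of discriminants $\delta,\delta'$ is
$R=((Q\cdot Q')^2-\delta\delta')/4$. To $Q=[A,B,C]$ attach
$S_Q=\smallmat{-B}{-2C}{2A}{B}$. This matrix has determinant $-\delta$, and for
$\delta\neq0$ it acts on forms by fixing $Q$ and negating $Q^\perp$.

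\begin{lemma}\label{tree}
Let $Q,Q'$ be forms over $\Q_\ell$ whose discriminants are integers
$\equiv0,1\pmod4$, with $R\ne0$. The vertices $\gamma$ of the tree
$G(\Q_\ell)/G(\Z_\ell)$ at which $(Q,Q')|\gamma$ is integral form a finite
subtree, which is non-empty if and only if $R\in\Z_\ell$. The integral neighbours
of an integral pair correspond to its common zeros in $\PP^1(\FF_\ell)$.
\end{lemma}

\begin{proof}
Put $\alpha=(\delta+S_Q)/2$ and $\alpha'=(\delta'+S_{Q'})/2$. The form $Q|\gamma$
is integral if and only if $\alpha$ preserves $\gamma\Z_\ell^2$, and
$Q(v)=\det(v,\alpha v)$. This shows that we have a subtree, and describes the
neighbours. An infinite ray in it would give a common zero in $\PP^1(\Q_\ell)$.
An integral pair has integral resultant. Conversely, if $R\in\Z_\ell$ then
$\mathrm{tr}(\alpha\alpha')=(\delta\delta'+Q\cdot Q')/2$ is integral, as are the
traces and determinants of $\alpha$ and $\alpha'$. So the $\Z_\ell$-span of
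$1,\alpha,\alpha',\alpha\alpha'$ is a ring, and it preserves a lattice.
\end{proof}

Fix $b\in\Q$ with $b\ne\pm\Delta$, and put $R=(b^2-\Delta^2)/4$. For a field
$K\supset\Q$ consider the following sets of pairs of forms over $K$:
\begin{align*}
X_b(K)&=\{(Q,Q'):\ \disc Q=\Delta,\ \disc Q'=\Delta,\ Q\cdot Q'=b\},\\
Y_b(K)&=\{(Q,Q'):\ \disc Q=\Delta_1^2,\ \disc Q'=\Delta_2^2,\ Q\cdot Q'=b\}.
\end{align*}
All these pairs have resultant $R$. By Witt's theorem, $G(K)$ acts simply
transitively on each set that is non-empty. The set $Y_b(K)$ contains
$([0,m_1,0],[1,b/m_1,R/m_1^2])$. The set $X_b(K)$ is non-empty if and only if $R$
is a norm from $K(\sqrt\Delta)$. To see this, take $Q=[1,0,-\Delta/4]$. Then
$Q'=[b/\Delta+u,v,(u\Delta-b)/4]$ for some $u,v$, and $\disc Q'=\Delta$ reads
$v^2-\Delta u^2=-4R/\Delta$.

If $\sqrt\Delta\in K$, there is a $G(K)$-equivariant bijection
\begin{equation}\label{scale}
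X_b(K)\longrightarrow Y_b(K),\qquad(Q,Q')\longmapsto(uQ,u^{-1}Q'),\qquad u=m_1/\sqrt\Delta.
\end{equation}
If $\sqrt\Delta\notin K$, put $t(Q,Q')=Q'(v)$. Here $v\in K^2$ is any non-zero
vector in the case of $X_b$, and a vector representing $\tau'_Q$ in the case of
$Y_b$. This element of $K^\times$ is well defined modulo norms from
$K(\sqrt\Delta)$, and the action of $\gamma$ divides it by $\det\gamma$.

Let $\ell$ be a prime with $\sqrt\Delta\notin\Q_\ell$, and put
$\omega=(\Delta,\cdot)_\ell$. For $Z=X$ or $Y$ define
\[O_\ell(Z_b)=\sum_{(Q,Q')\in Z_b(\Q_\ell)/G(\Z_\ell)}
\omega(t(Q,Q'))\,\chi_{1,\ell}(Q)\,\chi_{2,\ell}(Q').\]
The terms are well defined by \eqref{genus}.

\begin{lemma}\label{match}
$O_\ell(X_b)=O_\ell(Y_b)$.
\end{lemma}

\begin{proof}
The statement is symmetric in $\Delta_1$ and $\Delta_2$. Indeed, put $a=1$ for
$X_b$ and $a=m_1/m_2$ for $Y_b$. The matrix $S_{Q+aQ'}$ has determinant
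$-2a(\Delta+b)$ and takes $(Q,Q')$ to $(aQ',Q/a)$. So in both cases
$t(Q',Q)=-t(Q,Q')/(2\Delta+2b)$.

Both sums vanish unless $e=\ord_\ell R\ge0$, which we now assume.

\smallskip
\emph{Case 1: $\ell\nmid\Delta_1$.} The integral classes in $Y_b$ are
\[\bigl([0,m_1,0],\ [\ell^i,\,b/m_1,\,\ell^{-i}R/m_1^2]\bigr),\qquad0\le i\le e,\]
with $t=\ell^i$. Integral forms of discriminant $\Delta$ are primitive, and
$\omega=(\Delta_2,\cdot)_\ell$ on units. So each integral class in $X_b$
contributes $1$. There is none if $\omega(R)=-1$; otherwise we count them with
Lemma \ref{tree}.

Suppose $\ell\nmid\Delta_2$. A form of discriminant $\Delta$ has no zero in
$\PP^1(\FF_\ell)$, so the subtree has at most one vertex. Hence
$O_\ell(X_b)=(1+(-1)^e)/2=\sum_{i=0}^e(-1)^i=O_\ell(Y_b)$.

Suppose $\ell\mid\Delta_2$. In $O_\ell(Y_b)$ the term $i=0$ is $1$ and the term
$i=e$ is $\omega(R)$. The terms with $0<i<e$ vanish, because then $\ell\mid b$
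and $Q'$ is imprimitive. Thus $O_\ell(Y_b)=1=\omega(R)$ if $e=0$, and
$O_\ell(Y_b)=1+\omega(R)$ if $e>0$. In an integral pair of $X_b$ each form has
exactly one zero modulo $\ell$, and the two zeros coincide if and only if $e>0$.
So the subtree, when non-empty, is a vertex if $e=0$ and an edge if $e>0$. The
sums agree.

\smallskip
\emph{Case 2: $\ell$ divides $\Delta_1$ and $\Delta_2$.} Now $\ell$ is odd and
$\omega=(-1)^{\ord_\ell}$. On units, both $(\Delta_i,\cdot)_\ell$ equal the
Legendre symbol $\eta$, and $\eta(\Delta/\ell^2)=-1$. In either sum, a pair that
contributes reduces modulo $\ell$ to $(al^2,a'l'^2)$, with non-zero $a,a'$ and
non-zero linear forms $l,l'$.

If $e=0$, each side has exactly one integral class. For it $l$ and $l'$ are
independent, $t$ may be taken to be a unit, and $b\equiv-2aa'\det(l,l')^2$. Both
sums equal $\eta(-2b)$.

Let $e>0$. We may take $l=l'=x$. As the discriminants are divisible by $\ell^2$,
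both forms have the shape $[A,\ell B,\ell^2C]$. So the unique integral neighbour
of the pair is $(\ell Q_0,\ell Q_0')$, with $Q_0,Q_0'$ integral of unit
discriminant. Conversely, the neighbours of such a pair are indexed by
$v\in\PP^1(\FF_\ell)$, and reduce to $(Q_0(v)x^2,Q_0'(v)x^2)$. Therefore
\[O_\ell(Z_b)=-\sum_{(Q_0,Q_0')}\omega(t(\ell Q_0,\ell Q_0'))\,\Sigma(Q_0,Q_0'),\qquad
\Sigma(Q_0,Q_0')=\sum_{v\in\PP^1(\FF_\ell)}\eta\bigl(Q_0(v)Q_0'(v)\bigr),\]
where $(Q_0,Q_0')$ runs over the integral classes in $\ell^{-1}Z_b(\Q_\ell)$.
Their resultant is $R/\ell^4$, so we may assume $j=e-4\ge0$. Put $\beta=b/\Delta$,
so that $\ord_\ell(\beta^2-1)=j$. For $X_b$, as in Case 1, there is one class if
$j$ is even and none if $j$ is odd, and its sign $-\omega(t)$ is $1$. For $Y_b$
the classes are
\[Q_0=\frac{m_1}\ell\,[0,1,0],\qquad
Q_0'=\frac{m_2}\ell\Bigl[\ell^i,\ \beta,\ \frac{\beta^2-1}{4\ell^i}\Bigr],\qquad0\le i\le j,\]
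with sign $(-1)^i$.

If $j=0$, the forms $Q_0,Q_0'$ have no common zero modulo $\ell$. We use a
classical transformation (cf.\ \cite{Wil}) and sort the points $v$ by
$u=Q_0(v)/Q_0'(v)$. The form $Q_0-uQ_0'$ has $1+\eta(\disc(Q_0-uQ_0'))$ zeros, so
\[\Sigma(Q_0,Q_0')=\sum_{u\in\FF_\ell}\eta\bigl(u\disc(Q_0-uQ_0')\bigr)
=\sum_{u\in\FF_\ell}\eta\bigl(u(u^2-2b\ell^{-2}u+\Delta^2\ell^{-4})\bigr).\]
The last step replaces $u$ by $u/\disc Q_0'$. The result is the same for $X_b$
and $Y_b$.

If $j>0$, the forms $Q_0,Q_0'$ for $X_b$ are irreducible modulo $\ell$ with
vanishing resultant, so $Q_0'\equiv\beta Q_0$. Thus $O_\ell(X_b)$ is
$(\ell+1)\eta(\beta)$ for even $j$ and $0$ for odd $j$. For $Y_b$,
\[\Sigma(Q_0,Q_0')=-\sum_{z\in\FF_\ell^\times}\eta\Bigl(\ell^iz+\beta+\frac{\beta^2-1}{4\ell^i}z^{-1}\Bigr),\]
which is $\eta(\beta)$ for $i=0,j$ and $-(\ell-1)\eta(\beta)$ for $0<i<j$. The
alternating sum is again $(\ell+1)\eta(\beta)$ for even $j$ and $0$ for odd $j$.
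\end{proof}

\subsection{Zagier's cusp forms}
Choose distinct primes $\ell_1,\ell_2\equiv1\pmod\Delta$ not dividing $M$. Put
$L=M\ell_1\ell_2$, and adjust $\rho$ modulo $2M$ so that
$\rho^2\equiv\Delta\pmod{4L}$. Let $\rho_{12}=\rho_{21}=\rho$ and $\rho_{ii}=m_i$.
Let $\rho'_{ij}$ be congruent to $\rho_{ij}$ modulo $2M\ell_1$ and to $-\rho_{ij}$
modulo $\ell_2$. Define
\[\Psi_{ij}(z)=\sum_{Q\in\cF_{\Delta_i\Delta_j}(L,\rho_{ij})}\chi_i(Q)\,Q(z,1)^{-s},\]
and define $\Psi'_{ij}$ in the same way with $\rho'_{ij}$. In this subsection
$y=\mathrm{Im}\,z$.

\begin{lemma}\label{growth}
For a set of integral forms of discriminant $\delta>0$, the series
$\sum_Qy^s|Q(z,1)|^{-s}$ converges locally uniformly. In the coordinate at a cusp
it is $O(y)$, and it is $O(y^{1-s})$ if no form in the set vanishes at that cusp.
\end{lemma}

\begin{proof}
Move the cusp to $\infty$ by $\SL_2(\Z)$. A form with $A\ne0$ is determined by
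$(A,B)$, and $|Q(z,1)|\ge\frac34|A|\,|z+B/2A|^2$ once $|Az+B/2|\ge\sqrt\delta$.
This holds for all such forms if $y\ge\sqrt\delta$, and for all but finitely many
on a compact set. The sum over $B$ is $O(|A|^{1-s}y^{1-s})$, and $s\ge3$. The
forms with $A=0$ have $B=\pm\sqrt\delta$ and contribute $O(y)$.
\end{proof}

So $\Psi_{ij}$ and $\Psi'_{ij}$ lie in $S_k(\Gamma_0(L))$. Let $C_Q$ be the
geodesic from $\tau'_Q$ to $\tau_Q$, modulo the stabilizer of $Q$ in $\SL_2(\Z)$.
For $h\in S_k(\Gamma_0(L))$ the Petersson product is
\begin{equation}\label{unfold}
\langle h,\Psi_{ij}\rangle=\kappa\,(\Delta_i\Delta_j)^{1/2-s}
\sum_{Q\in\cF_{\Delta_i\Delta_j}(L,\rho_{ij})/\Gamma_0(L)}\chi_i(Q)\int_{C_Q}h(z)Q(z,1)^{s-1}dz,
\end{equation}
with $\kappa=-\int_0^\pi\sin^{k-2}\theta\,d\theta$, and likewise for $\Psi'_{ij}$.
To see this, unfold, move $Q$ to $[0,\sqrt{\Delta_i\Delta_j},0]$ by $\SL_2(\R)$,
and use polar coordinates: by Cauchy's theorem the radial integral of
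$h(z)z^{s-1}dz$ does not depend on the angle.

\begin{theorem}\label{compare}
If all prime factors of $n$ are $\equiv1\pmod\Delta$ and prime to $L$, then
\[\langle T_n\Psi_{12},\Psi'_{21}\rangle=\langle T_n\Psi_{11},\Psi'_{22}\rangle.\]
\end{theorem}

\begin{proof}
We expand both sides at once, with $Z=X$ on the left and $Z=Y$ on the right.
Write $n^{1-s}T_n\Psi=\sum\varphi(Q)Q(z,1)^{-s}$ and
$\Psi'=\sum\varphi'(Q')Q'(z,1)^{-s}$. The weights are bounded, and $nQ$ is
integral if $\varphi(Q)\neq0$. They are products of local weights
$\varphi_\ell$, $\varphi'_\ell$, equal to $\chi_{1,\ell}$, $\chi_{2,\ell}$ with two
exceptions. At $\ell\mid L$ the congruences on $A$ and $B$ are imposed. At
$\ell\mid n$, $\varphi_\ell(Q)$ is the number of cosets $\GL_2(\Z_\ell)\gamma$ of
integral matrices with determinant in $n\Z_\ell^\times$ such that $Q|\gamma^{-1}$
is integral. (Here we use \eqref{genus} and $n\equiv1\bmod\Delta$.)

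If $\varphi(Q)\varphi'(Q')\ne0$, then $Q\cdot Q'$ is congruent to $\Delta$ modulo
$\ell_1$ and to $-\Delta$ modulo $\ell_2$. Hence $Q\cdot Q'\ne\pm\Delta$, so $Q$
and $Q'$ have no common zero. At each cusp, the second bound of Lemma
\ref{growth} therefore applies to one of the two series, and the product of their
majorants is bounded. So we may unfold, and $n^{1-s}$ times the Petersson product
is
\[\sum_{b\ne\pm\Delta}\ \sum_{(Q,Q')\in Z_b(\Q)/\Gamma_0(L)}\varphi(Q)\varphi'(Q')\,I(Q,Q'),
\qquad I(Q,Q')=\int_{y>0}\frac{y^{k-2}\,dx\,dy}{Q(z,1)^s\,\overline{Q'(z,1)}{}^{\,s}}.\]
We compare the terms for a fixed $b$.

Let $K_\ell\subset G(\Z_\ell)$ be the subgroup that is upper triangular modulo
$L$. If $\sqrt\Delta\in\Q_\ell$, which includes all $\ell\mid nL$, define
$O_\ell(Z_b)=\sum\varphi_\ell(Q)\varphi'_\ell(Q')$, summed over
$Z_b(\Q_\ell)/K_\ell$. For such $\ell$ the $\Delta_i$ have the same valuation, so
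$u$ in \eqref{scale} is a unit. If $\ell\mid L$, choose
$\sqrt\Delta\equiv\rho\pmod{2L\Z_\ell}$. Then \eqref{scale} respects the
congruences, and by \eqref{genus} it preserves $\varphi_\ell(Q)\varphi'_\ell(Q')$.
With Lemma \ref{match}, this gives $O_\ell(X_b)=O_\ell(Y_b)$ for every $\ell$. By
Lemma \ref{tree} these sums are finite, and almost all consist of one term,
equal to $1$.

If $Z_b(\Q)$ is non-empty, it consists of two free orbits of the group $G(\Q)^+$
of elements with positive determinant. The function $I$ is constant on each. By
\eqref{scale} for $K=\R$, the sum $I_b$ of the two values is the same for $X$ and
$Y$. Now $G(\Q)^+/\Gamma_0(L)$ is the restricted product of the sets
$G(\Q_\ell)/K_\ell$, and $\prod_\ell(\Delta,t)_\ell=1$ for $t\in\Q^\times$. Hence
the term indexed by $b$ is
\[I_b\prod_\ell O_\ell(Z_b).\]
This settles the case $X_b(\Q)\ne\emptyset$. Otherwise, by Hasse's norm theorem,
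$X_b(\Q_\ell)=\emptyset$ for some prime $\ell$. Then $O_\ell(Y_b)=0$, and both
terms vanish.
\end{proof}

\subsection{The special value formula}
For a newform $g$ of weight $2s$ (here $s=1$ is allowed) and a primitive quadratic
character $\psi$ of sign $w_\infty$, with Gauss sum $\tau(\psi)$, put
\[\Lalg(g,\psi)=\frac{\tau(\psi)\,(s-1)!}{(-2\pi i)^{s-1}\,\Omega_g}\,L(g,\psi,s).\]

\begin{theorem}\label{value}
Let $g$ be a newform on $\Gamma_0(M)$ of weight $2s$, with $s\ge3$ odd. Then
\[\Bigl(\sum_{Q\in\cF/\Gamma_0(M)}\chi_1(Q)\,I_g\{r\to\gamma_Qr\}(Q^{s-1})\Bigr)^2
=\Delta^{s-1}\,\Lalg(g,\chi_1)\,\Lalg(g,\chi_2).\]
\end{theorem}

\begin{proof}
Put
\[\Theta_{ij}=2\pi i\sum_{Q\in\cF_{\Delta_i\Delta_j}(M,\rho_{ij})/\Gamma_0(M)}
\chi_i(Q)\int_{C_Q}g(z)Q(z,1)^{s-1}dz,\]
so that $\Theta_{12}=\Theta_{21}$. The involution $[A,B,C]\mapsto[-A,B,-C]$
multiplies $\chi_i(Q)$ by $w_\infty$ and moves $C_Q$ by $z\mapsto-\bar z$. As $g$
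has real coefficients and $s$ is odd, $\overline{\Theta_{ij}}=w_\infty\Theta_{ij}$.
In particular the sum in the statement is $\Theta_{12}/\Omega_g$. The classes of
discriminant $m_i^2$ are represented by $[0,m_i,-a]$ with $a\in(\Z/m_i\Z)^\times$,
so
\[\Theta_{ii}=2\pi i\sum_a\chi_i(-a)\int_\infty^{a/m_i}g(z)(m_iz-a)^{s-1}dz
=w_\infty m_i^{s-1}\,\Omega_g\,\Lalg(g,\chi_i).\]
It remains to prove that
$\overline{\Theta_{12}}\,\Theta_{21}=\overline{\Theta_{11}}\,\Theta_{22}$.

Let $V\subset S_k(\Gamma_0(L))$ be the space with basis $g_d(z)=d^sg(dz)$, for
$d\mid\ell_1\ell_2$. The orthogonal projection $\pi$ onto $V$ is a linear
combination of the operators $T_n$ in Theorem \ref{compare}. Indeed, suppose a
newform of level dividing $L$ has the same eigenvalues as $g$ for these
operators. By Chebotarev's theorem, the two $p$-adic Galois representations have
the same trace on $\Gal(\bar\Q/\Q(\mu_\Delta))$. The inertia groups at primes
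dividing $\Delta$ act trivially in both and generate $\Gal(\Q(\mu_\Delta)/\Q)$. So
the traces agree everywhere, and the newform is $g$.

The cycle integral of $g_d$ for $[A,B,C]$ equals that of $g$ for $[A/d,B,Cd]$,
and these two forms have the same genus character because $d\equiv1\pmod\Delta$.
By Lemma \ref{classes} for $L=(L/d)\cdot d$, this substitution is a bijection from
the classes of level $L$ to those of level $M$. The same holds with $\rho'_{ij}$
in place of $\rho_{ij}$. Define $h\in V$, $h\ne0$, by
$\langle g_d,h\rangle=\kappa/2\pi i$ for all $d$. Then \eqref{unfold} says that
\[\pi(\Psi_{ij})=\pi(\Psi'_{ij})=(\Delta_i\Delta_j)^{1/2-s}\,\overline{\Theta_{ij}}\cdot h.\]
Apply Theorem \ref{compare} with the projection in place of $T_n$, and cancel
$\Delta^{1-2s}\langle h,h\rangle$.
\end{proof}

\begin{remark}
Theorem \ref{value} agrees with the formula of \cite[\S3.4]{LMH}, except that the
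latter carries the square of the product of the inert primes dividing $c$. That
factor disappears when the local unit index at such a prime is taken to be
$(\ell+1)\ell^{\ord_\ell(c)-1}$. Being a square, it has no effect on Theorem
\ref{main}.
\end{remark}

\section{$p$-adic $L$-functions}

\subsection{Mazur--Kitagawa $p$-adic $L$-functions}
Let $\psi$ be a primitive quadratic (or trivial) character of sign $w_\infty$ and
conductor prime to $N$. Write $L_p(\psi,k)$ for the restriction to the central
line of the Mazur--Kitagawa $p$-adic $L$-function of the Hida family. It is
analytic near $k=2$, and by \cite[\S1]{BD07} and \cite[\S3.1]{BD09},
\begin{equation}\label{MK}
\begin{aligned}
L_p(\psi,k)&=\lambda(k)\bigl(1-\psi(p)a_p(k)^{-1}p^{k/2-1}\bigr)^2\Lalg(f_k^\sharp,\psi),\\
L_p(\psi,2)&=\bigl(1-\psi(p)a_p^{-1}\bigr)\Lalg(f,\psi).
\end{aligned}
\end{equation}
Here $k>2$ is close to $2$ with $k\equiv2\pmod{2(p-1)}$, and
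$a_p=a_p(f)=-w_Nw_M$. Other normalizations of $\Lalg$ and $L_p$ differ by a factor
common to all characters of sign $w_\infty$, which does not matter below.

\begin{theorem}[{\cite[Theorem 5.4]{BD07}, \cite[Corollary 2.3]{Mok}}]\label{BDM}
Suppose that $\psi(-N)=w_N$ and $\psi(p)=a_p$. Then $L_p(\psi,k)$ vanishes to
order at least $2$ at $k=2$, and
\[L_p''(\psi,2)=\xi\cdot\log_E(\mathbf P)^2\]
for some $\xi\in\Q^\times$ and $\mathbf P\in E(\Q_\psi)^\psi$, where $\Q_\psi$ is
the field cut out by $\psi$. The point $\mathbf P$ has infinite order if and only
if $L'(E,\psi,1)\ne0$. Moreover $\xi\Lalg(f,\psi')$ is a rational square for every
quadratic character $\psi'$, of conductor prime to $N$ and to that of $\psi$,
which agrees with $\psi$ at $-1$ and at the primes dividing $M$ and satisfies
$\psi'(p)=-\psi(p)$ and $L(E,\psi',1)\neq0$.
\end{theorem}

\subsection{A factorization formula}
We only need the weights $k_m=2+2(p-1)p^m$ for large $m$; they tend to $2$ in
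weight space. For an admissible pair put
\[\cL(k_m)=\sum_{Q\in\cF/\Gamma_0(M)}\chi_1(Q)\int_{(\Z_p^2)'}Q^{(k_m-2)/2}\,d\mu_{k_m}\{r\to\gamma_Qr\}.\]

\begin{theorem}\label{factor}
Let $(\Delta_1,\Delta_2)$ be an admissible pair.
\begin{enumerate}
\item $\cL(k_m)^2=u_m\,L_p(\chi_1,k_m)\,L_p(\chi_2,k_m)$, where $u_m\to1$.
\item $L_p(\chi_1,2)\,L_p(\chi_2,2)$ is the square of a rational number.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), combine Theorem \ref{family}(2), Theorem \ref{value} for
$g=f_{k_m}^\sharp$, and \eqref{MK}. The Euler factors tend to $1$, and so does
$\Delta^{(p-1)p^m}$.

For (2), note that $Q^{(p-1)p^m}$ converges uniformly on $(\Z_p^2)'$ to the
characteristic function of the set where $Q$ is a unit. This set is the preimage
of a compact open subset of $\PP^1(\Q_p)$. So $\cL(k_m)$ tends to an integer by
Theorem \ref{family}(1), and we pass to the limit in (1).
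\end{proof}

\section{The main result}

We return to the character $\chi$ of the introduction and its admissible pair,
with $\Delta=Dc^2$. The first step is the computation of \cite[\S4]{BD09}.

\begin{theorem}\label{deriv}
$\displaystyle\lim_{m\to\infty}\frac{\cL(k_m)}{k_m-2}
=\frac12\bigl(1-w_M\chi_1(-M)\bigr)\log_E(P_\chi)$.
\end{theorem}

\begin{proof}
Each $Q\in\cF$ is irreducible modulo $p$. So the three factors of
$Q=A(x-\tau_Qy)(x-\tau'_Qy)$ are units on $(\Z_p^2)'$, and
$Q^{(k_m-2)/2}=\exp\bigl((k_m-2)\cdot\frac12\log_qQ\bigr)$. Let $\phi$ be a
continuous function with values in the maximal ideal of $F_p$. Then
$\int\exp((k-2)\phi)\,d\mu_k$ vanishes at $k=2$ by Theorem \ref{family}(1), and
its derivative there is
\[\sum_j\lambda_j'(2)\int d\nu_j+\int\phi\,d\mu_2.\]
This is affine in $\phi$, and does not change when a constant is added to $\phi$.
By Theorem \ref{family}(3), its value for $\phi=\frac12\log_qQ$ is the mean of
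$J(\tau_Q;r,\gamma_Qr)$ and $J(\tau'_Q;r,\gamma_Qr)$. Sum over $Q$ and apply Lemma
\ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The root number of $E$ twisted by $\chi_i$ is $-w_N\chi_i(-N)$, and
$\chi_1\chi_2(-N)=-1$. Number the characters so that $\chi_1(-N)=w_N$. Then
$L(E,\chi_1,1)=0$, and
\begin{equation}\label{Lprime}
L'(E/F,\chi,1)=L'(E,\chi_1,1)\,L(E,\chi_2,1).
\end{equation}
The hypothesis $\chi_1(-M)=-w_M$ gives $\chi_1(p)=a_p=-\chi_2(p)$. Let $\xi$ and
$\mathbf P$ be given by Theorem \ref{BDM} for $\psi=\chi_1$; then
$\mathbf P\in E(H_c^+)^\chi$. Divide Theorem \ref{factor}(1) by $(k_m-2)^2$ and
let $m\to\infty$. By Theorem \ref{deriv} and \eqref{MK},
\begin{equation}\label{final}
\log_E(P_\chi)^2=\tfrac12L_p''(\chi_1,2)\,L_p(\chi_2,2)
=\xi\,\Lalg(f,\chi_2)\,\log_E(\mathbf P)^2.
\end{equation}
If $L(E,\chi_2,1)=0$, the theorem holds with $\mathbf P_\chi=0$ and $n=1$.

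Suppose $L(E,\chi_2,1)\ne0$. We claim that $\xi\Lalg(f,\chi_2)$ is a square in
$\Q^\times$. For $c>1$ the conductors of $\chi_1$ and $\chi_2$ are not coprime, so
we pass through a third character. Consider the quadratic characters $\chi_3$, of
discriminant $\Delta_3$ prime to $2N\Delta$, that agree with $\chi_2$ at $-1$ and
at the primes dividing $N$. They all give root number $+1$, so by
\cite[Theorem B]{FH} infinitely many satisfy $L(E,\chi_3,1)\ne0$. Choose one with
$\Delta_3\ne\Delta_2$. Then $\xi\Lalg(f,\chi_3)$ is a non-zero square by Theorem
\ref{BDM}. So is $\Lalg(f,\chi_2)\Lalg(f,\chi_3)$, by \eqref{MK} and Theorem
\ref{factor}(2) for the admissible pair $(\Delta_2,\Delta_3)$. This proves the
claim.

By \eqref{final}, $\log_E(P_\chi)=n\log_E(\mathbf P)$ for one of the square roots
$n\in\Q^\times$ of $\xi\Lalg(f,\chi_2)$. Take $\mathbf P_\chi=\mathbf P$. By
Theorem \ref{BDM} and \eqref{Lprime}, it has infinite order if and only if
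$L'(E/F,\chi,1)\ne0$.
\end{proof}

\end{document}
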